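\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pgc}{\textsc{Partial Grundy Coloring}\xspace}
\newcommand{\gc}{\textsc{Grundy Coloring}\xspace}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\free}{free}

\title{One Search Tree for First-Fit and Last-Fit Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A greedy coloring algorithm opens a new color only when no old color is available. \gc asks whether the first-fit version of this algorithm can be driven to use at least $k$ colors on a given graph. \pgc asks the same when any available old color may be chosen.

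Agrawal, Lokshtanov, Panolan, Saurabh and Verma (STACS 2025) solved \pgc in time $2^{\OO(k^5)}n^{\OO(1)}$ by combining a decomposition theorem, color coding, independence covering families and universal sets. We give a short proof that needs none of these tools. Our algorithm runs a greedy procedure at each node of a bounded search tree. It is deterministic, takes time $2^{\OO(k^3\log k)}n^{\OO(1)}$, and uses only bipartite matching as a black box. The same search tree also proves their second result, that \gc is fixed-parameter tractable on $K_{i,j}$-free graphs.
\end{abstract}

\section{Introduction}

A coloring of a graph is \emph{proper} if adjacent vertices get different colors. The easiest way to produce one is to scan the vertices and reuse an old color whenever possible. The \emph{first-fit} rule reuses the smallest available color, while the \emph{any-available} rule, of which \emph{last-fit} is an instance, leaves the choice open. The worst cases of the two rules lead to the problems \gc and \pgc: given an $n$-vertex graph $G$ and an integer $k$, can the rule use at least $k$ colors on $G$? The first notion goes back to Grundy~\cite{Grundy}, and the second to Erd\H{o}s et al.~\cite{EHLP}.

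Yes-instances have small witnesses, with at most $2^{k-1}$ vertices for \gc~\cite{Zaker} and at most $k^2$ for \pgc~\cite{EGT}. Both problems are therefore polynomial for fixed $k$, and the issue is whether they are fixed-parameter tractable (FPT), that is, solvable in time $f(k)n^{\OO(1)}$. Aboulker et al.~\cite{ABKS} showed that \gc is W[1]-hard, and that \pgc is FPT on \emph{$K_{i,j}$-free} graphs, those with no $K_{i,j}$ subgraph. They left open the cases of \pgc on general graphs and of \gc on $K_{i,j}$-free graphs.

Agrawal et al.~\cite{ALPSV} gave FPT algorithms for both, by two different methods. We know of no other proofs. This paper derives both results from one short branching lemma.

\subsection{Our Results, Methods and Overview}

We begin with the main theorem of~\cite{ALPSV}, whose running time there is $2^{\OO(k^5)}n^{\OO(1)}$.

\begin{theorem}\label{thm:pgc}
A deterministic algorithm solves \pgc in time $2^{\OO(k^3\log k)}n^{\OO(1)}$ and polynomial space.
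\end{theorem}

The proof in~\cite{ALPSV} first shows that a no-instance has maximum degree at most $k^3$ once the edges of at most $2k^3$ bicliques are deleted. It then separates the color classes of a witness by color coding, guesses a side of each biclique for each class, and applies the independence covering lemma of Lokshtanov et al.~\cite{LPSSZ}. Finally it derandomizes these steps.

We instead try to build a witness greedily. A witness is a union of $k$ colored stars, and a single star is easy to find. If the greedy procedure gets stuck although a witness $B$ exists, then one of the at most $k^2$ colored vertices it picked, say $a$, clashes with some element $b$ of $B$. We keep a list of candidates for each element of $B$. We guess $a$ and the list of $b$, and restrict that list to the candidates that clash with $a$. We then restart the greedy procedure, forbidding everything that clashes with an entire list.

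Nothing in $B$ is ever forbidden, and the prohibition ensures that every guess strictly shrinks a list. The lists are essentially intersections of neighborhoods, so a list that shrinks $2k+2$ times exhibits a pattern called a \emph{semi-ladder}. That pattern contains a witness by itself. Hence we may answer yes as soon as the search gets deeper than $\OO(k^3)$.

The search tree does not depend on which procedure is run at its nodes. With another procedure it computes representative families, and this gives the second result of~\cite{ALPSV}.

\begin{theorem}\label{thm:gc}
A deterministic algorithm solves \gc on $K_{i,j}$-free graphs in time $2^{\OO((i+j)k2^k)}n^{\OO(1)}$.
\end{theorem}

The proof extends to graphs that exclude an induced half-graph (Corollary~\ref{cor:half}), a case also raised in~\cite{ABKS}. We neither use nor reprove the decomposition theorem of~\cite{ALPSV}.

Several of the ideas come from earlier work. Semi-ladders were introduced by Fabia\'nski et al.~\cite{FPST}, who showed that biclique-free graphs have only short ones. Closest to our search tree is Guillemot's algorithm for \textsc{Set Cover} in semi-ladder-free hypergraphs~\cite{Guillemot}, adapted from Langerman and Morin~\cite{LM}. We borrow its way of bounding the depth by chains of intersections. Branching on the output of a failed greedy attempt is known as \emph{greedy localization}~\cite{CFJK,LLCS}, and computing representative families by a search tree goes back to Monien~\cite{Monien}. Aboulker et al.~\cite{ABKS} observed that half-graphs and anti-matchings, the two extreme kinds of semi-ladder, force a large partial Grundy number; Lemma~\ref{lem:ladder} is a common form of these observations. Dreier et al.~\cite{DMS} recently proved, by a different method, that \textsc{Independent Set} is FPT on semi-ladder-free graphs. Our contribution is Lemma~\ref{lem:branch} and its application to the two coloring problems.

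\section{Preliminaries}

Graphs are finite and simple, $N(v)$ is the set of neighbors of $v$, and $[k]=\{1,\dots,k\}$. We fix an instance $(G,k)$, and may assume $1\le k\le n$.

\smallskip\noindent\emph{Colorings.}
A colored vertex is a \emph{dominator} if it has a neighbor of each smaller color. Consider a proper coloring of $G$ that uses exactly the colors $1,\dots,k'$. It is a \emph{partial Grundy coloring} if every color has a dominator, and a \emph{Grundy coloring} if every vertex is a dominator. In their standard formulations, also used in~\cite{ALPSV}, the two problems ask for such a coloring with $k'\ge k$.

A proper coloring of an induced subgraph has a \emph{first-fit extension} to $G$: give each uncolored vertex in turn the smallest color absent from its neighborhood. Every newly colored vertex is a dominator, and old dominators remain dominators.

\smallskip\noindent\emph{Clashes.}
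Let $P=V(G)\times[k]$, where the pair $(v,c)$ stands for ``$v$ has color $c$''. Pairs $(u,c)$ and $(v,d)$ \emph{clash} if
\[
c=d \text{ and } uv\in E(G),\qquad\text{or}\qquad c\ne d\text{ and }u=v.
\]
Let $C(a)$ be the set of pairs that clash with the pair $a$. For $B\subseteq P$, let $\free(B)$ be the set of pairs that clash with no member of $B$. As clashing is symmetric,
\begin{equation}\label{eq:sym}
A\subseteq\free(B)\iff B\subseteq\free(A).
\end{equation}
We call $B$ \emph{proper} if $B\subseteq\free(B)$. Proper sets are exactly the proper colorings of induced subgraphs with colors from $[k]$. The union of two proper sets $A$ and $B$, which may overlap, is proper if and only if $A\subseteq\free(B)$.

\smallskip\noindent\emph{Semi-ladders.}
A \emph{semi-ladder of length $h$} is a sequence $x_1,y_1,\dots,x_h,y_h$ of vertices, not necessarily distinct, such that $x_sy_s\notin E(G)$ for all $s$, and $x_sy_{s'}\in E(G)$ for all $s<s'$. For $s<s'$ we have
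\begin{equation}\label{eq:distinct}
x_s\ne x_{s'},\qquad y_s\ne y_{s'},\qquad x_s\ne y_{s'},
\end{equation}
because $x_sy_{s'}$ is an edge while $x_{s'}y_{s'}$ and $x_sy_s$ are not.

\section{FPT Algorithm for Partial Grundy Coloring}

We first express the small witnesses of Effantin et al.~\cite{EGT} as sets of pairs.

\begin{definition}
For $c\in[k]$, a \emph{$c$-star} is a set $\{(v_1,1),\dots,(v_c,c)\}$ in which $v_1,\dots,v_{c-1}$ are distinct neighbors of $v_c$. A \emph{witness} is a proper set of the form $S_1\cup\dots\cup S_k$, where each $S_c$ is a $c$-star.
\end{definition}

Every star is proper, and every witness has at most $k^2$ elements.

\begin{observation}\label{obs:witness}
$(G,k)$ is a yes-instance of \pgc if and only if there is a witness.
\end{observation}

\begin{proof}
Given a partial Grundy coloring with at least $k$ colors, form $S_c$ from a dominator of color $c$ and one of its neighbors in each smaller color. Conversely, take a first-fit extension of a witness. Each color in $[k]$ has a dominator in the witness, and larger colors occur only on newly colored vertices, which are dominators.
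\end{proof}

\begin{lemma}\label{lem:ladder}
If $G$ has a semi-ladder of length $2k$, then it has one of length $k$ whose sets $\{x_s,y_s\}$ are pairwise disjoint, and there is a witness.
\end{lemma}

\begin{proof}
By~\eqref{eq:distinct}, the set $\{x_s,y_s\}$ meets a later set $\{x_{s'},y_{s'}\}$ only if $y_s=x_{s'}$, and this happens for at most one $s'$. Repeatedly keep the first remaining index $s$ and discard that $s'$, if it exists. At least $k$ indices are kept; renumber the first $k$ of them as $1,\dots,k$. Giving color $c$ to $x_c$ and $y_c$, for each $c\in[k]$, defines a proper set. For every $c$, it contains the $c$-star $\{(x_1,1),\dots,(x_{c-1},c-1),(y_c,c)\}$.
\end{proof}

Section~\ref{sec:branch} describes the search tree, and Section~\ref{sec:greedy} the greedy procedure run at its nodes.

\subsection{The Branching Lemma}\label{sec:branch}

An \emph{$m$-selector} is a procedure $\sigma$ that, given $U\subseteq P$, returns a set $\sigma(U)\subseteq U$ of size at most $m$.

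\begin{lemma}[Branching lemma]\label{lem:branch}
Let $m\ge k$ and $h\ge1$, and let $\sigma$ be an $m$-selector. There is an algorithm that runs $\sigma$ at most $(m+1)^{5hm}$ times and has one of the following outcomes.
\begin{itemize}
\item[(i)] It correctly reports that $G$ has a semi-ladder of length $h$.
\item[(ii)] For every $B\subseteq P$ with $|B|\le m$, it has run $\sigma$ on a set $U$ such that
\[
\sigma(U)\subseteq\free(B)\subseteq U.
\]
\end{itemize}
Apart from $\sigma$, its space and its time per run of $\sigma$ are polynomial in $n+m+h$.
\end{lemma}

\begin{proof}
For every $r\in\{0,\dots,m\}$ and every $(c_1,\dots,c_r)\in[k]^r$, we call the following procedure, at depth $0$, on the lists $L_t=V(G)\times\{c_t\}$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
$\textsc{Branch}(L_1,\dots,L_r)$
\begin{enumerate}
\item If the depth exceeds $m(h+1)$, stop the whole algorithm with outcome~(i).
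\item Let $U=\{a\in P: L_t\not\subseteq C(a)\text{ for all }t\in[r]\}$, and compute $\sigma(U)$.
\item For each $a\in\sigma(U)$ and $t\in[r]$, recurse with $L_t$ replaced by $L_t\cap C(a)$.
\end{enumerate}
\end{minipage}}
\end{center}

There are at most $(m+1)^m$ initial calls, and each call has at most $m^2$ children. So Step~2 is executed at most $(m+1)^m(m^2+1)^{m(h+1)}\le(m+1)^{5hm}$ times. Only the current branch is stored.

\emph{Suppose that the algorithm stops in Step~1.} On the current branch, some list $L_t$ was replaced at least $h+2$ times. Each replacement removed an element, because $a\in U$. A replacement in which $a$ has a color other than $c_t$ leaves at most one element, so at most one more can follow it. Hence the first $h$ replacements used pairs $(x_1,c_t),\dots,(x_h,c_t)$, and after $s\le h$ of them the list was
\[
\bigl(N(x_1)\cap\dots\cap N(x_s)\bigr)\times\{c_t\}.
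\]
Let $(y_s,c_t)$ be an element removed by the $s$th replacement. Then $y_s$ is adjacent to $x_1,\dots,x_{s-1}$ and not to $x_s$. This is a semi-ladder of length $h$.

\emph{Suppose that it never stops in Step~1.} Let $B=\{b_1,\dots,b_r\}$ with $r\le m$. Say that a call is \emph{good} if it has $r$ lists and $b_t\in L_t$ for all $t$. One of the initial calls is good. Take a good call of maximum depth, and its set $U$. If $a\notin U$, then $b_t\in L_t\subseteq C(a)$ for some $t$, so $a\notin\free(B)$. Thus $\free(B)\subseteq U$. If some $a\in\sigma(U)$ clashed with some $b_t$, then the child call for $a$ and $t$ would be good and deeper. Thus $\sigma(U)\subseteq\free(B)$.
\end{proof}

\subsection{The Greedy Selector: Proof of Theorem~\ref{thm:pgc}}\label{sec:greedy}

Define a $k^2$-selector $\sigma$ as follows.
\begin{quote}
Given $U$, start with $A=\emptyset$. In round $c=1,\dots,k$, if $U\cap\free(A)$ contains a $c$-star, add one such star to $A$. After the last round, return $A$.
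\end{quote}
The set $A$ stays proper throughout. We say that the run \emph{succeeds} if every round finds a star, in which case $\sigma(U)$ is a witness.

Each round takes polynomial time. To find a $c$-star in a set $Q\subseteq P$, try every $(v,c)\in Q$ and look for a matching of all colors in $[c-1]$ into $N(v)$, where $d$ may be matched to $u$ if $(u,d)\in Q$.

\begin{proof}[Proof of Theorem~\ref{thm:pgc}]
Apply Lemma~\ref{lem:branch} to $\sigma$ with $m=k^2$ and $h=2k$. Answer yes if it reports a semi-ladder or if some run of $\sigma$ succeeds, and answer no otherwise. This takes time $(k^2+1)^{10k^3}n^{\OO(1)}$ and polynomial space. A yes answer is correct by Lemma~\ref{lem:ladder} and Observation~\ref{obs:witness}.

Conversely, consider a yes-instance with witness $B=S_1\cup\dots\cup S_k$, and suppose that no semi-ladder is reported. Then $\sigma$ is run on a set $U$ with $\sigma(U)\subseteq\free(B)\subseteq U$. Since $B$ is proper, $B\subseteq\free(B)\subseteq U$. Throughout this run we have $A\subseteq\sigma(U)\subseteq\free(B)$, so $B\subseteq\free(A)$ by~\eqref{eq:sym}. Hence in each round $c$ the set $U\cap\free(A)$ contains a $c$-star, namely $S_c$. The run succeeds, and we answer yes.
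\end{proof}

\section{FPT Algorithm for Grundy Coloring on $K_{i,j}$-free Graphs}

We follow the plan of Agrawal et al.~\cite{ALPSV}, which is dynamic programming with representative families over the tree-shaped witnesses of~\cite{Zaker}. The product $\star$ and the exchange argument below appear there too. The difference is that Lemma~\ref{lem:branch} supplies the representatives at once, and that no color coding is needed. Fix $h\ge 1$, and put
\[
m=2^{k-1},\qquad M=(m+1)^{5hm}=2^{\OO(hk2^k)}.
\]

\paragraph{Grundy Witnesses.}
For families $\F,\F'$ of subsets of $P$, let $\F\star\F'$ consist of all proper sets $A\cup A'$ with $A\in\F$ and $A'\in\F'$. For $(v,z)\in P$, define
\begin{equation}\label{eq:rec}
\F_1(v,z)=\bigl\{\{(v,z)\}\bigr\},\qquad
\F_{c+1}(v,z)=\bigcup_{u\in N(v)}\F_c(v,z)\star\F_c(u,c)\quad(1\le c<z).
\end{equation}
The members of $\F_c(v,z)$ are proper, contain $(v,z)$, and have size at most $2^{c-1}$.

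\begin{observation}\label{obs:grundy}
$(G,k)$ is a yes-instance of \gc if and only if $\F_k(v,k)\neq\emptyset$ for some vertex $v$.
\end{observation}

\begin{proof}
By induction on $c$, in each member of $\F_c(v,z)$ the vertex $v$ has neighbors of colors $1,\dots,c-1$, and every other vertex is a dominator. So all vertices in a member of $\F_k(v,k)$ are dominators, and its first-fit extension is a Grundy coloring with at least $k$ colors.

Conversely, let $W\subseteq P$ describe the first $k$ color classes of such a coloring. For $(v,z)\in W$ and $c<z$, there is $u\in N(v)$ with $(u,c)\in W$. By induction on $c$, the family $\F_c(v,z)$ therefore contains a subset of $W$ whenever $(v,z)\in W$ and $c\le z$. Take $c=z=k$.
\end{proof}

\paragraph{Representative Families.}
A subfamily $\R\subseteq\F$ \emph{$q$-represents} $\F$ if, for every $B\subseteq P$ with $|B|\le q$, the set $\free(B)$ contains a member of $\R$ whenever it contains a member of $\F$.

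\begin{lemma}\label{lem:rep}
Let $\F$ be a family of nonempty subsets of $P$ of size at most $m$. In time $M(|\F|+1)(n+m+h)^{\OO(1)}$, we can either correctly report a semi-ladder of length $h$, or find a subfamily of at most $M$ sets that $m$-represents $\F$.
\end{lemma}

\begin{proof}
Let $\sigma(U)$ be the first member of $\F$ contained in $U$, or $\emptyset$ if there is none. Apply Lemma~\ref{lem:branch}, and collect the members of $\F$ that $\sigma$ returns. In outcome~(ii), suppose that $|B|\le m$ and that $\free(B)$ contains a member of $\F$. Then so does the corresponding set $U$. Hence $\sigma(U)$ is a collected member, and it lies in $\free(B)$.
\end{proof}

\paragraph{Description of the Algorithm.}
Set $\R_1(v,z)=\F_1(v,z)$. For $c=1,\dots,k-1$ and each $(v,z)\in P$ with $z>c$, obtain $\R_{c+1}(v,z)$ by applying Lemma~\ref{lem:rep} to
\begin{equation}\label{eq:cand}
\bigcup_{u\in N(v)}\R_c(v,z)\star\R_c(u,c).
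\end{equation}
Stop if a semi-ladder is reported. Otherwise, answer yes exactly when some $\R_k(v,k)$ is nonempty.

\begin{lemma}\label{lem:dp}
On any graph, this algorithm takes time $2^{\OO(hk2^k)}n^{\OO(1)}$, and either correctly reports a semi-ladder of length $h$ or solves \gc.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:rep} is applied at most $k^2n$ times, each time to at most $nM^2$ sets. This gives the time bound. Suppose that no semi-ladder is reported. We show by induction on $c$ that $\R_c(v,z)$ $(m-2^{c-1})$-represents $\F_c(v,z)$. The case $c=k$, with $B=\emptyset$, then proves correctness by Observation~\ref{obs:grundy}.

The case $c=1$ is trivial. For the step, $\R_{c+1}(v,z)\subseteq\F_{c+1}(v,z)$ by~\eqref{eq:rec}. Let $|B|\le m-2^c$, and let $\free(B)$ contain a proper set $A_1\cup A_2$ with $A_1\in\F_c(v,z)$, $A_2\in\F_c(u,c)$ and $u\in N(v)$. Then $A_1\subseteq\free(B\cup A_2)$ and $|B\cup A_2|\le m-2^{c-1}$. So some $A_1'\in\R_c(v,z)$ lies in $\free(B\cup A_2)$. By~\eqref{eq:sym}, $A_2\subseteq\free(B\cup A_1')$, and in the same way some $A_2'\in\R_c(u,c)$ lies in $\free(B\cup A_1')$. Now $A_1'\cup A_2'$ is proper, belongs to~\eqref{eq:cand}, and lies in $\free(B)$. By Lemma~\ref{lem:rep}, some member of $\R_{c+1}(v,z)$ lies in $\free(B)$ as well.
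\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gc}]
Apply Lemma~\ref{lem:dp} with $h=i+j$. There is no semi-ladder of this length, since $x_1,\dots,x_i$ and $y_{i+1},\dots,y_{i+j}$ would be distinct by~\eqref{eq:distinct} and would form a $K_{i,j}$.
\end{proof}

We close with an extension that is not needed for either theorem. The \emph{half-graph} $H_{p,p}$ has $2p$ vertices $x_1,y_1,\dots,x_p,y_p$, and its edges are $x_sy_{s'}$ for $s<s'$.

\begin{corollary}\label{cor:half}
On graphs with no induced $H_{p,p}$, \gc is FPT parameterized by $k+p$.
\end{corollary}

\begin{proof}
By Ramsey's theorem, there is a computable $\rho=\rho(k+p)$ such that every $8$-coloring of the edges of $K_\rho$ has a monochromatic $K_{k+p}$. Apply Lemma~\ref{lem:dp} with $h=2\rho$. It suffices to show that a semi-ladder of this length forces a yes-instance.

Lemma~\ref{lem:ladder}, with $\rho$ in place of $k$, gives a semi-ladder of length $\rho$ with disjoint sets $\{x_s,y_s\}$. Within it, choose one of length $k+p$ in which each of $x_sx_{s'}$, $y_sy_{s'}$ and $y_sx_{s'}$ is an edge either for all $s<s'$ or for none. If one of the first two types is present, color a $k$-clique with $1,\dots,k$. Otherwise, if the third is present, give color $s$ to $x_s$ and $y_s$ for $s\in[k]$. In both cases all colored vertices are dominators, and a first-fit extension shows that the answer is yes.

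If no type is present, then $x_s\ne y_s$ for $s\le p$, as $y_{s+1}$ is adjacent to $x_s$ and not to $y_s$. So $x_1,y_1,\dots,x_p,y_p$ induce $H_{p,p}$, a contradiction.
\end{proof}

\end{document}
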